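\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newcommand{\caA}{{\mathcal A}}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\caC}{{\mathcal C}}
\newcommand{\caD}{{\mathcal D}}
\newcommand{\caE}{{\mathcal E}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caR}{{\mathcal R}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\vn}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

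\title{Symmetry defects and anomaly-free fractionalization in SET phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study pure states of two-dimensional spin systems with a finite on-site symmetry group $G$, which may permute the anyons. We assume approximate Haag duality, infinite cone algebras, the split property, and finite index for one pair of cones. We prove that $g$-defects exist for every $g\in G$ and that their squared dimensions sum to the index. The anyons form a modular category, the defects form a faithfully graded $G$-crossed braided extension of it, and so the $H^4$ anomaly vanishes. We also prove the fractionalization theorem of Garre Rubio and Ogata under weaker hypotheses.
\end{abstract}

\section{Introduction}
A global symmetry can act on the anyons of a topologically ordered system in two ways. It can exchange anyon types, and it can act projectively on a single anyon. The second effect is called symmetry fractionalization. Both are used to distinguish symmetry enriched topological (SET) phases.

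The algebraic theory of SET phases \cite{BBCW,ENO} starts from two premises. The anyons form a modular category, and each group element has point defects which can be fused and braided with the anyons. The second premise is a real constraint. An action of $G$ on a modular category has an obstruction in $H^4(G,U(1))$, and a consistent theory of defects exists only if this class vanishes. The other actions are called anomalous and are expected not to occur in two dimensions \cite{CBVF}.

For infinite spin systems, Garre Rubio and Ogata \cite[Theorem 1.11]{GO} assumed that the symmetry restricted to a cone disturbs the state only near the edges of the cone. They deduced that no anyon is permuted and that the fractionalization cocycles can be chosen multiplicative under fusion. Kawagoe, Vadnerkar and Wallick \cite{KVW} showed, under bounded spread Haag duality, that the defects form a $G$-crossed braided $W^*$-tensor category. Their framework allows permutations, but it does not say that the $g$-component is non-zero. They constructed defects for SPT states prepared by circuits and for a symmetry enriched toric code. On the first premise, Naaijkens \cite{Na3} proved that the index $\mu$ of two cones satisfies $\sum_a d(a)^2\le\mu$, provided that conjugates exist. He left equality open, for lack of a lattice version of modular PCT symmetry, and a direct relation between the two quantities is still stated as an expectation in \cite{LL}. Conjugates were recently constructed under the entanglement bootstrap axioms \cite{KO}.

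In this paper we derive both premises from duality, the split property and finite index. No condition is put on the symmetry except that it is on-site and leaves the state invariant. In particular, anomalous actions do not occur in such states. We also replace the hypothesis of \cite{GO} by a weaker one, which under these assumptions characterizes the group elements acting trivially on the anyon category.

The models for our results are the theorems of Kawahigashi, Longo and M\"uger \cite{KLM} and of M\"uger \cite{Mu} on completely rational conformal nets. From \cite{KLM,LRe} we take the idea of reading off sectors from the dual canonical endomorphism of a two-interval inclusion. Implementing a symmetry on part of a system by means of the split property is also a known device, see \cite{Mu98}. We insert such an implementer into the canonical endomorphism, and use the result to produce defects without covariance, PCT symmetry or passage to an orbifold.

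\subsection{Quantum spin systems}
Let $\caA$ be the quasi-local algebra of $\bbZ^2$ with a copy of $M_d(\bbC)$ at each site, and let $\caA_X$ be the subalgebra of a region $X$. Subsets of $\bbR^2$ stand for their lattice points. Let $\omega$ be a pure state with GNS representation $(\caH,\pi)$. We identify $\caA$ with $\pi(\caA)$ and put $\caR(X):=\caA_X''$. Then $\caR(X\cup Y)=\caR(X)\vee\caR(Y)$, and by purity $\caR(X)\subset\caR(X^c)'$ is an irreducible inclusion of factors. Its index is denoted by
\[
\mu(X):=[\caR(X^c)':\caR(X)]\in[1,\infty].
\]
Taking commutants gives $\mu(X)=\mu(X^c)$. Adding a site to $X$ tensors both factors with $M_d(\bbC)$, so finite changes of $X$ do not affect $\mu(X)$.

Fix a unitary representation $U$ of a finite group $G$ on $\bbC^d$. Let $\beta^X_g\in\Aut\caA$ act by $\Ad U_g$ at the sites of $X$ and trivially elsewhere, and put $\beta_g:=\beta_g^{\bbZ^2}$. We suppose that $\omega\beta_g=\omega$. Then $\beta_g$ is unitarily implemented, and we use the same symbol for its extension to $\caB(\caH)$. It preserves every $\caR(X)$.

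\subsection{Cones and arcs}
A \emph{cone} is a set $\Lambda=a+\{t(\cos s,\sin s)\mid t>0,\ |s-s_0|<\varphi\}$ with $a\in\bbR^2$ and $0<\varphi<\pi$. We put $\arg\Lambda:=[s_0-\varphi,s_0+\varphi]\subset\bbT:=\bbR/2\pi\bbZ$. Replacing $\varphi$ by $\varphi+\delta$ gives the cone $\Lambda_\delta$. Two cones are \emph{separated} if they are disjoint and their arguments are disjoint.

Let $o=(\frac12,\frac12)$, and let $\vartheta(z)\in(0,2\pi)$ be the polar angle of $z-o$ for $z\in\bbZ^2$. For $S\subset\bbT$, the symbols $\caA_S$, $\caR(S)$, $\beta_g^S$, $\mu(S)$ refer to the region $\vartheta^{-1}(S)$.

An \emph{arc} is a closed arc of $\bbT$ with two distinct end points, neither of which is in the countable set $\vartheta(\bbZ^2)\cup\{0\}$. It corresponds to a cone with apex $o$. A \emph{double arc} is a union of two disjoint arcs. If $S$ is an arc or a double arc, so is the closure $S'$ of its complement, and $\caA=\caA_S\otimes\caA_{S'}$. We write $I\Subset J$ if $I$ lies in the interior of $J$. For double arcs, $E\le\tilde E$ means that each component of $\tilde E$ contains one component of $E$.

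An \emph{interval} is an arc $I=[s,t]\subset(0,2\pi)$. We put $I_-:=(0,s)$ and $I_+:=(t,2\pi)$, and write $I<J$ if $J\subset I_+$. For intervals $I<J$ we always use the notation
\begin{equation}\label{geom}
E=I\cup J,\qquad E'=K\cup L,
\end{equation}
where $K$ is the interval between $I$ and $J$, and $L$ is the arc containing $0$.

\subsection{Assumptions on the cone algebras}
\begin{assum}[Approximate Haag duality]\label{a1}
$\caR(\Lambda^c)'\subset\caR(\Lambda_\delta)$ for every cone $\Lambda$ and every small $\delta>0$.
\end{assum}
By \cite[Theorem 2.5]{AHD}, this is equivalent to the approximate Haag duality of \cite{MTC,GO}, and it implies $\caR(\Lambda_\delta^c)'=\caR(\Lambda_\delta)$ for all but countably many $\delta$. The implications we use are recalled in Appendix \ref{appB}. Call an arc $I$ \emph{regular} if $\caR(I')'=\caR(I)$, and call a double arc regular if both components are. Thus for arcs $I\Subset J$ there is a regular arc $I_1$ with $I\Subset I_1\Subset J$.

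\begin{assum}\label{a2}
The factors $\caR(\Lambda)$ of all cones are infinite.
\end{assum}
This holds for gapped ground states \cite[Lemma 5.3]{MTC}.

\begin{assum}[Split property]\label{a3}
For separated cones $\Lambda_1,\Lambda_2$, some type I factor lies between $\caR(\Lambda_1)$ and $\caR(\Lambda_2)'$.
\end{assum}
In particular $\caR(I\cup J)$ is naturally isomorphic to $\caR(I)\vn\caR(J)$ for disjoint arcs.

\begin{assum}[Finite index]\label{a4}
$\mu(\Lambda_1\cup\Lambda_2)<\infty$ for at least one pair of separated cones.
\end{assum}

\subsection{Anyons and defects}
The following definition is a variant of those in \cite{Mu,KVW}.
\begin{defn}
Let $g\in G$. A representation $\rho$ of $\caA$ is a \emph{$g$-defect} if, for every interval $I$, its restriction to $\caA_{I'}$ is unitarily equivalent to that of $\pi\beta_g^{I_+}$. It is \emph{localized in $I$} if it acts on $\caH$ and these two restrictions are equal.
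\end{defn}
Let $\caD_g$ be the category of $g$-defects which are localized in some interval, with morphisms
\[
\Mor(\rho,\sigma):=\{T\in\caB(\caH)\mid T\rho(x)=\sigma(x)T,\ x\in\caA\}.
\]
The degree $g$ is regarded as part of the data of an object. Let $\Irr_g$ be the set of classes of irreducible $g$-defects, and let $\caC_g\subset\caD_g$ consist of the finite direct sums of irreducible objects. In section \ref{sec:def}, defects are extended to endomorphisms of a larger algebra. This gives the tensor product $\rho\sigma$, with unit $\pi$, and a braiding $\epsilon$.

The $e$-defects are the anyons. Indeed, the objects of the category in \cite{MTC,GO} are the representations which are equivalent to $\pi$ outside every cone, and equal to $\pi$ outside a fixed cone whose argument avoids $0$. They belong to $\caD_e$. Conversely, under Assumption \ref{a2}, every $e$-defect is equivalent to such an object (Lemma \ref{normal}). The tensor products agree, because both are defined by normal extension to cone algebras. The braidings agree up to the choice of orientation.

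\subsection{Group action on the state}
\begin{defn}
In the notation (\ref{geom}), a \emph{$g$-twist} for $E$ is a unitary $v$ on $\caH$ with $vxv^*=\beta_g^K(x)$ for all $x\in\caA_{E'}$. We call $g$ \emph{localizable} if, for some $I<J$, some $g$-twist satisfies $v\caR(E)v^*=\caR(E)$.
\end{defn}
Part (i) of \cite[Assumption 1.6]{GO} asks that, for every cone $\Lambda$ and every small $\delta>0$,
\begin{equation}\label{lbe}
\omega\circ\beta_g^\Lambda=\omega\circ\Ad u\circ\gamma .
\end{equation}
Here $u\in\caA$ is unitary, and $\gamma$ is an automorphism supported in the two cones of half-angle $\delta$ around the edges of $\Lambda$.

A single instance of (\ref{lbe}) makes $g$ localizable. Take $\Lambda$ with apex $o$, and $\delta$ so small that the two thin cones are separated and $0\notin\arg\Lambda_\delta$. Take intervals $I<J$ containing the arguments of the thin cones. By (\ref{lbe}), $\beta_g^\Lambda\gamma^{-1}$ is implemented by a unitary $v$. This is a $g$-twist for $E$, and it normalizes $\caA_E$.

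\subsection{Group action on anyons}
As in \cite{GO}, put $\Theta(g)(\rho):=\beta_g\rho\beta_g^{-1}$ on objects and $\Theta(g)(T):=\beta_g(T)$ on morphisms.
\begin{defn}
A \emph{trivialization} of $\Theta(g)$ on $\caD_e$, or on $\caC_e$, is a family of unitaries $W_\rho\in\Mor(\rho,\Theta(g)(\rho))$, indexed by the objects of that category, such that
\[
W_\sigma T=\beta_g(T)W_\rho\quad (T\in\Mor(\rho,\sigma)),\qquad W_{\rho\sigma}=W_\rho\,\rho(W_\sigma).
\]
\end{defn}
Choose a representative $\rho_a$ of each $a\in\Irr_e$. Given trivializations $W^{(g)}$, the fractionalization phases of \cite{GO} are
\begin{equation}\label{omega}
\omega^{(a)}(g,h):=\big(W^{(g)}_{\rho_a}\big)^*\beta_g\big(W^{(h)}_{\rho_a}\big)^*W^{(gh)}_{\rho_a}\in U(1).
\end{equation}

\subsection{Main Theorems}
Our first theorem contains \cite[Theorem 1.11]{GO}. It removes the two strengthened duality conditions \cite[Assumptions 1.2, 1.3]{GO} and part (ii) of \cite[Assumption 1.6]{GO}, and it weakens part (i).

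\begin{thm}\label{thmA}
Suppose that Assumption \ref{a1} holds. If $g$ is localizable, then $\Theta(g)$ has a trivialization on $\caD_e$, and so it fixes every anyon type. If all elements of $G$ are localizable, then for any choice of trivializations
\[
\omega^{(a)}(g,h)\,\omega^{(b)}(g,h)=\omega^{(c)}(g,h)\quad\text{whenever}\quad\Mor(\rho_a\rho_b,\rho_c)\ne\{0\}.
\]
\end{thm}

The second theorem is our main result. It has no localizability hypothesis. In exchange it uses Assumptions \ref{a3} and \ref{a4}, which do not involve the symmetry.

\begin{thm}\label{thmB}
Suppose that Assumptions \ref{a1}--\ref{a4} hold. Then $\mu(E)$ has the same finite value $\mu$ for all regular double arcs $E$, and the following hold.
\begin{enumerate}
\item For every $g\in G$, each $g$-defect is a direct sum of irreducible ones, each irreducible $g$-defect has a conjugate, and the dimensions satisfy
\begin{equation}\label{sum}
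\sum_{\sigma\in\Irr_g}d(\sigma)^2=\mu .
\end{equation}
In particular, $g$-defects exist.
\item $\caC_e$ is a unitary modular tensor category, and $\caC_G:=\bigoplus_g\caC_g$ is a faithfully graded $G$-crossed braided unitary fusion category with action $\Theta$. Hence the $H^4$ obstruction of the action $\Theta$ on $\caC_e$ vanishes.
\item For $g\in G$ the following are equivalent: {\rm(a)} $g$ is localizable; {\rm(b)} $\Theta(g)$ has a trivialization on $\caC_e$; {\rm(c)} there is a $g$-defect of dimension one. These elements form a normal subgroup $H$.
\item Let $\bbA$ be the group of anyon types of dimension one. There are a cocycle $w\in Z^2(H,\bbA)$ and trivializations $W^{(g)}$, $g\in H$, such that
\[
\omega^{(a)}(g,h)=\epsilon(\rho_{w(g,h)},\rho_a)\,\epsilon(\rho_a,\rho_{w(g,h)}),\qquad a\in\Irr_e,\ g,h\in H .
\]
\end{enumerate}
\end{thm}

Section \ref{sec:def} sets up fusion and braiding of defects. Section \ref{sec:ex} proves parts 1 and 2 of Theorem \ref{thmB}. Section \ref{sec:frac} proves Theorem \ref{thmA} and parts 3 and 4. Section \ref{sec:suf} shows that finite index persists within a gapped phase. Section \ref{sec:exam} excludes a concrete fractionalization pattern from the toric code phase, and shows that the split property cannot be omitted. We do not know whether defects always exist without Assumption \ref{a4}. The standard facts (F1)--(F7) used below are listed in Appendix \ref{appA}.

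\section{Defects and their braidings}\label{sec:def}
This section uses only Assumption \ref{a1}. The construction is that of \cite{Mu,KVW}. Working with regular intervals lets us carry it out under approximate Haag duality.

\subsection{Tensor product}
Let $\caB$ be the norm closure of the union of $\caR(I)$ over all intervals $I$. It contains $\caA$.

\begin{lem}\label{ext}
Let $\rho,\sigma\in\caD_g$ be localized in $I$.
\begin{enumerate}
\item $\rho$ extends uniquely to an endomorphism of $\caB$ which is normal on $\caR(J)$ for every interval $J$. On $\caR(J)$ it is the identity if $J<I$, and it is $\beta_g$ if $I<J$. It maps $\caR(J)$ into itself if $J\supset I$ is regular.
\item If $I$ is regular, then
$\Mor(\rho,\sigma)=\{T\in\caR(I)\mid T\rho(x)=\sigma(x)T,\ x\in\caR(I)\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $J$, choose a unitary $V$ such that $\Ad V\circ\rho$ is localized in an interval $J_1>J$. Then $\rho=\Ad V^*$ on $\caA_J$, which gives a normal isometric extension to $\caR(J)$. These extensions are compatible, and the formulas for $J<I$ and $I<J$ follow by normality. If $J\supset I$ is regular, then $\rho(\caR(J))\subset\rho(\caA_{J'})'=\caA_{J'}'=\caR(J)$. This proves 1.

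On $\caA_{I'}$, both $\rho$ and $\sigma$ equal the automorphism $\beta_g^{I_+}$. So $T$ intertwines them on $\caA_{I'}$ exactly when $T\in\caR(I')'=\caR(I)$. This proves 2.
\end{proof}

Let $\rho\in\caD_g$ and $\sigma\in\caD_h$ be localized in $I$. The composition $\rho\sigma$ equals $\beta_{gh}^{I_+}$ on $\caA_{I'}$. If unitaries $V_\rho,V_\sigma$ transport $\rho,\sigma$ to another interval, then $V_\rho\rho(V_\sigma)$ transports $\rho\sigma$ there. Hence $\rho\sigma\in\caD_{gh}$. With $S\otimes T:=S\rho(T)$ for $S\in\Mor(\rho,\rho_1)$, we obtain a strict tensor product. The functor $\Theta(k)$ maps $\caD_g$ to $\caD_{kgk^{-1}}$. It preserves localization intervals and tensor products, and $\Theta(k)\Theta(l)=\Theta(kl)$.

\subsection{Braiding}
Let $\rho\in\caD_g$ be localized in $I$, and let $\sigma$ be a defect of any degree. Choose a unitary $V\in\Mor(\sigma,\sigma')$ with $\sigma'$ localized in some $J>I$, and put
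\[
\epsilon(\rho,\sigma):=\beta_g(V)^*\rho(V).
\]

\begin{lem}\label{braid}
The unitary $\epsilon(\rho,\sigma)$ lies in $\Mor(\rho\sigma,\Theta(g)(\sigma)\rho)$ and is independent of the choices. It equals $1$ if $\sigma$ is localized in some $J>I$. For $S\in\Mor(\rho,\rho_1)$, $T\in\Mor(\sigma,\sigma_1)$ and $\tau\in\caD_h$,
\begin{align}
\epsilon(\rho,\sigma_1)\rho(T)&=\beta_g(T)\,\epsilon(\rho,\sigma),\label{n1}\\
\epsilon(\rho_1,\sigma)S&=\Theta(g)(\sigma)(S)\,\epsilon(\rho,\sigma),\label{n2}\\
\epsilon(\rho\tau,\sigma)&=\epsilon(\rho,\Theta(h)(\sigma))\,\rho(\epsilon(\tau,\sigma)),\label{h1}\\
\epsilon(\rho,\sigma\tau)&=\Theta(g)(\sigma)(\epsilon(\rho,\tau))\,\epsilon(\rho,\sigma),\label{h2}\\
\beta_k(\epsilon(\rho,\sigma))&=\epsilon(\Theta(k)(\rho),\Theta(k)(\sigma)).\label{cov}
\end{align}
\end{lem}
\begin{proof}
After a small enlargement, $I<J$ are regular. Let $x$ act on one site. If the site is in $I_-\cup I$, then $\rho\sigma'$ and $\Theta(g)(\sigma')\rho$ both send $x$ to $\rho(x)$. If it is in $I_+$, both send $x$ to $\beta_g\sigma'(x)$. Hence $\rho\sigma'=\Theta(g)(\sigma')\rho$, which gives the intertwining property.

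Let $V_1$ transport $\sigma_1$ to the right of $I$. Then $V_1TV^*\in\caR(P)$ for an interval $P>I$, so $\rho(V_1TV^*)=\beta_g(V_1TV^*)$. This is (\ref{n1}). For $T=1$ it gives independence of $V$ and $J$. Independence of $I$ follows by taking $J$ far to the right.

For (\ref{n2}), let $\rho$ and $\rho_1$ both be localized in $I$. Then $S\in\caR(I)$ is fixed by $\Theta(g)(\sigma')$, so $\beta_g(V)^*S=\Theta(g)(\sigma)(S)\beta_g(V)^*$. Combine this with $\rho_1(V)S=S\rho(V)$.

Equations (\ref{h1}) and (\ref{cov}) follow on using $\beta_h(V)$ and $\beta_k(V)$ as transporters. For (\ref{h2}), use the transporter $V\sigma(V_\tau)$. It gives
\[
\epsilon(\rho,\sigma\tau)=\Theta(g)(\sigma)\big(\beta_g(V_\tau)^*\big)\,\epsilon(\rho,\sigma)\,\rho\sigma(V_\tau),
\]
and the intertwining property finishes the proof.
\end{proof}

\section{Existence of defects}\label{sec:ex}
Assumptions \ref{a1}--\ref{a4} are in force in this section.

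\subsection{The index of a double arc}
Let $E=I\cup J$ be a regular double arc, and let $E\le\tilde E=\tilde I\cup\tilde J$. Then
\begin{equation}\label{cap}
\caR(\tilde E)\cap\caR(E')'=\caR(E).
\end{equation}
Indeed, by the split property and the commutation theorem for tensor products, the left side is contained in
\[
\big(\caR(\tilde I)\cap\caR(\tilde I\setminus I)'\big)\vn\big(\caR(\tilde J)\cap\caR(\tilde J\setminus J)'\big).
\]
The first factor lies in $\caR(I')'=\caR(I)$, and the second in $\caR(J)$. Note that (\ref{cap}) does not use Assumption \ref{a4}. The next lemma adapts \cite[Proposition 5]{KLM}, see also \cite{Na3}.

\begin{lem}\label{index}
The index $\mu(E)$ has the same finite value $\mu$ for all regular double arcs. If $E\le\tilde E$ are regular, the conditional expectation of $\caR(\tilde E')'$ onto $\caR(\tilde E)$ restricts to that of $\caR(E')'$ onto $\caR(E)$.
\end{lem}
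\begin{proof}
Let $E$ be regular, let $E\le\tilde E$, and let $\vartheta^{-1}(E)\subset X\subset\vartheta^{-1}(\tilde E)$. We claim that
\begin{equation}\label{mono}
\mu(E)\le\mu(X).
\end{equation}
We may suppose $\mu(X)<\infty$. Let $\caE_X:\caR(X^c)'\to\caR(X)$ be the expectation. An element $x\in\caR(E')'$ commutes with $\caR(X\setminus\vartheta^{-1}(E))\subset\caR(X)$, and hence so does $\caE_X(x)$. The latter also commutes with $\caR(X^c)$. So it lies in $\caR(\tilde E)\cap\caR(E')'=\caR(E)$. Thus $\caE_X$ restricts to an expectation onto $\caR(E)$, and (F1) gives (\ref{mono}).

Let $F\le E$ both be regular, and choose a regular $D\le E'$. Then $E\le D'$ and $D\le F'$, so (\ref{mono}) gives
\[
\mu(F)\le\mu(E)\le\mu(D')=\mu(D)\le\mu(F')=\mu(F).
\]
For distinct $p,q\in\bbT$, consider regular double arcs with $p$ interior to one component and $q$ interior to the other. Any two of them contain a third, so they have a common index. This number is locally constant in $(p,q)$. The space of such pairs is connected, so the number is constant.

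Finally, after a finite change, the set $\Lambda_1\cup\Lambda_2$ of Assumption \ref{a4} is a set $X$ as above. So the constant is finite. The statement on expectations was proved in the first paragraph.
\end{proof}

\subsection{A universal defect}
\begin{lem}\label{normal}
Let $\rho$ be a representation of $\caA$ on a non-zero separable Hilbert space. Suppose that for every interval $I$, the restriction of $\rho\circ(\beta_g^{I_+})^{-1}$ to $\caA_{I'}$ extends normally to $\caR(I')$. Then $\rho$ is a $g$-defect. In particular, countable direct sums and non-zero subrepresentations of $g$-defects are $g$-defects. Moreover, an $e$-defect is equivalent to $\pi$ outside every cone.
\end{lem}
\begin{proof}
The hypothesis for an interval $J>I$ shows that $\rho$ is normal on $\caR(I)$. So $\rho(\caA_I)''$ is an infinite factor, and it commutes with $\rho(\caA_{I'})$. The given representation of $\caR(I')$ and the identity representation thus both have infinite commutant. They are equivalent by (F4).

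A cone $\Lambda$ contains $\vartheta^{-1}(I)$ for some interval $I$, up to finitely many sites. Finitely many sites affect neither normality nor infiniteness. So for an $e$-defect the same argument applies to $\caR(\Lambda^c)$.
\end{proof}

Fix $g\in G$ and regular intervals $I<J$. In the notation (\ref{geom}), put
\[
N:=\caR(E),\qquad M:=\caR(E')'.
\]
Let $\iota:N\to M$ be the inclusion, and let $\caE$, $\bar\iota$, $r$, $\xi$ be as in (F3). Let
\[
\kappa:N\to\caR(I)\vn\caR(J)\subset\caB(\caH\otimes\caH)
\]
be the isomorphism given by the split property.

By the split property for $K$ and $L$, the map $\beta_g^K$ extends to an automorphism of $\caR(E')$. It is spatial by (F4), so a $g$-twist $v$ for $E$ exists. It normalizes $M$, and
\begin{equation}\label{Mv}
Mv=\{\psi\in\caB(\caH)\mid \psi x=\beta_g^K(x)\psi,\ x\in\caA_{E'}\}.
\end{equation}
We define an endomorphism of $N$ by
\[
\theta:=\bar\iota\circ\Ad v\circ\iota .
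\]
By (F2), $d(\theta)=\mu$. Define two representations of $\caA$ on $\caH\otimes\caH$ by
\begin{equation}\label{Pi}
\begin{aligned}
\Pi_1(x)&=\kappa\theta(x)\quad(x\in\caA_I),&\qquad \Pi_1(x)&=\beta_g^{I_+}(x)\otimes1\quad(x\in\caA_{I'}),\\
\Pi_2(y)&=\kappa\theta(y)\quad(y\in\caA_J),&\qquad \Pi_2(y)&=1\otimes\beta_g^{J_-}(y)\quad(y\in\caA_{J'}).
\end{aligned}
\end{equation}
The four ranges in (\ref{Pi}) commute with each other. So $\Pi_1$ and $\Pi_2$ are well defined and commute.

\begin{lem}\label{univ}
Up to simultaneous unitary equivalence, the pair $(\Pi_1,\Pi_2)$ is independent of $I$, $J$, $v$ and $\bar\iota$. The representation $\Pi_1$ is a $g$-defect, and $\Pi_2\beta_g^{-1}$ is a $g^{-1}$-defect.
\end{lem}
\begin{proof}
By (\ref{Mv}) and the uniqueness of conjugates, changing $v$ or $\bar\iota$ replaces $\theta$ by $\Ad n\circ\theta$ for a unitary $n\in N$. Since $\kappa(n)$ commutes with $\caA_{I'}\otimes\caA_{J'}$, it intertwines the two pairs.

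Next let $\tilde I<\tilde J$ be regular intervals containing $I$ and $J$ respectively, and mark the associated objects by a tilde. The unitary $v$ is also a $g$-twist for $\tilde E$. By Lemma \ref{index} and Lemma \ref{conj}, we may take
\[
\tilde\theta(x)=\tilde\caE(\xi vxv^*\xi^*),\qquad x\in\tilde N,
\]
and this map extends $\theta$. For $x\in\caA_{\tilde E\setminus E}$, the operator $vxv^*=\beta_g^K(x)$ belongs to $\tilde N$ and commutes with $\xi\in M$. Hence
\[
\tilde\theta(x)=\beta_g^K(x)\,\caE(\xi\xi^*)=\beta_g^K(x).
\]
Now $\beta_g^K$ equals $\beta_g^{I_+}$ on $\caA_{\tilde I\setminus I}$, and it equals $\beta_g^{J_-}$ on $\caA_{\tilde J\setminus J}$. Also $\tilde\kappa$ extends $\kappa$. Therefore $(\tilde\Pi_1,\tilde\Pi_2)=(\Pi_1,\Pi_2)$.

As in Lemma \ref{index}, the class of the pair now defines a locally constant function on the connected set $\{(p,q)\mid0<p<q<2\pi\}$. This proves the first claim.

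Given any interval $I_0$, we may therefore compute $\Pi_1$ with $I\subset I_0$. Then (\ref{Pi}) verifies the hypothesis of Lemma \ref{normal} for $I_0$. The same argument applies to $\Pi_2\beta_g^{-1}$, which equals $1\otimes\beta_{g^{-1}}^{J_+}$ on $\caA_{J'}$.
\end{proof}

\begin{lem}\label{atomic}
Every $g$-defect $\rho$ is equivalent to a subrepresentation of $\Pi_1$, and is a direct sum of irreducible $g$-defects.
\end{lem}
\begin{proof}
We may suppose that $\rho$ is localized in $I$. Choose a regular $J_0\Subset J$, a defect $\rho_1$ localized in $J_0$, and a unitary $v\in\Mor(\rho_1,\rho)$. On $\caA_K$ we have $\rho_1=\id$ and $\rho=\beta_g$. On $\caA_L$ both equal the automorphism $\beta_g^{J_+}$. Hence $v$ is a $g$-twist for $E$, and we use it to define $\theta$.

For $x\in\caR(I)$ we have $vxv^*=\rho(x)\in\caR(I)$. Therefore
\[
\theta(x)r=\bar\iota(\rho(x))r=r\rho(x).
\]
Since $\kappa(r)$ commutes with $\caA_{I'}\otimes1$, it is an isometry intertwining $\rho\otimes1$ with $\Pi_1$. This proves the first claim.

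Put $Z:=\rho(\caA)'$ and $Z_1:=v^*Zv=\rho_1(\caA)'$. By Lemma \ref{ext},
\[
Z=\rho(\caR(I))'\cap\caR(I),\qquad Z_1\subset\caR(J_0).
\]
For $y\in\caR(J)$, the element $vyv^*\in M$ commutes with $v\caR(I)v^*=\rho(\caR(I))\subset N$. Hence so does $\caE(vyv^*)$. If $\phi$ is a normal state of $\caR(J)$, it follows that
\[
\Psi(y):=v^*\,(\id\otimes\phi)\big(\kappa\caE(vyv^*)\big)\,v
\]
lies in $Z_1$. The map $\Psi$ is normal, unital and completely positive. It fixes $Z_1$ pointwise, because $vZ_1v^*\subset\caR(I)$.

By the split property there is a type I factor $F$ with $\caR(J_0)\subset F\subset\caR(J')'=\caR(J)$. The restriction $\Psi|_F$ is a normal conditional expectation onto $Z_1$. By (F5), $Z_1$ is a direct sum of type I factors. So $\rho$ is a direct sum of irreducible representations, and these are $g$-defects by Lemma \ref{normal}.
\end{proof}

\subsection{Conjugates and dimensions}
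Let $\sigma\in\caD_g$ and $\tau\in\caD_{g^{-1}}$ be irreducible and localized in $I$ and $J$ respectively. By Lemma \ref{ext}, $\tau\sigma$ equals $\beta_g^K$ on $\caA_{E'}$, and it restricts to an endomorphism $\eta_{\sigma,\tau}$ of $N$ with
\begin{equation}\label{eta}
\kappa\,\eta_{\sigma,\tau}\,\kappa^{-1}=\sigma|_{\caR(I)}\otimes\tau\beta_g|_{\caR(J)} .
\end{equation}
Both tensor factors are irreducible by Lemma \ref{ext}, and so is $\eta_{\sigma,\tau}$. If $n\in N$ intertwines two such endomorphisms, then $\kappa(n)$ intertwines the corresponding representations $\sigma\otimes\tau\beta_g$ of $\caA\otimes\caA$. So the class of $\eta_{\sigma,\tau}$ determines the classes of $\sigma$ and $\tau$.

\begin{prop}\label{decomp}
Every irreducible $g$-defect $\sigma$ has a conjugate $\bar\sigma\in\caD_{g^{-1}}$, and
\[
\theta\cong\bigoplus_{\sigma\in\Irr_g}\eta_{\sigma,\bar\sigma}.
\]
Consequently (\ref{sum}) holds.
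\end{prop}
\begin{proof}
\emph{Step 1: the form of the summands.} Let $\Pi$ be the representation of $\caA\otimes\caA$ defined by $(\Pi_1,\Pi_2)$. Its commutant lies in $(\caA_{I'}\otimes\caA_{J'})'=\kappa(N)$. It therefore equals $\kappa(\theta(N)'\cap N)$, which is finite dimensional. So $\Pi$ is a finite sum of irreducible representations.

On one such summand, $\Pi_1$ is a factor representation and a $g$-defect. By Lemma \ref{atomic}, it is a multiple of an irreducible $g$-defect $\sigma_i$. Then $\Pi_2$ acts irreducibly on the multiplicity space. Thus the summand is equivalent to $\sigma_i\otimes\tau_i\beta_g$, where $\tau_i$ is an irreducible $g^{-1}$-defect by Lemmas \ref{normal} and \ref{univ}.

Take $\sigma_i$ localized in $I$ and $\tau_i$ localized in $J$. Then $\sigma_i\otimes\tau_i\beta_g$ and $\Pi$ restrict to the same automorphism of $\caA_{I'}\otimes\caA_{J'}$. So the isometry embedding the summand has the form $\kappa(n_i)$ with $n_i\in N$. By (\ref{eta}),
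\begin{equation}\label{thetasum}
\theta(x)=\sum_i n_i\,\eta_{\sigma_i,\tau_i}(x)\,n_i^*,\qquad\sum_i n_in_i^*=1 .
\end{equation}
By the first claim of Lemma \ref{atomic}, every class in $\Irr_g$ occurs among the $\sigma_i$.

\emph{Step 2: finite index.} Each $\eta_{\sigma_i,\tau_i}$ has finite index, being a summand of $\theta$. Its range is $\sigma_i(\caR(I))\vn\tau_i(\caR(J))$. The expectation onto this range maps $\caR(I)$ into the commutant of $\tau_i(\caR(J))$, and hence into $\sigma_i(\caR(I))$. By (F1), $\sigma_i|_{\caR(I)}$ has finite index. Since $g$ and $I$ are arbitrary, every irreducible defect has finite index on every regular interval in which it is localized.

\emph{Step 3: multiplicities.} By Frobenius reciprocity, the multiplicity of $\eta_{\sigma,\tau}$ in $\theta$ is the dimension of
\[
\{m\in M\mid m\,vxv^*=\tau\sigma(x)\,m,\ x\in N\}.
\]
Recall that $\tau\sigma=\beta_g^K$ on $\caA_{E'}$. By (\ref{Mv}), the map $m\mapsto mv$ identifies this space with $\Mor(\pi,\tau\sigma)$.

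Let $P\supset I\cup J$ be a regular interval. By Lemma \ref{ext}, morphisms can be computed for the restrictions to $\caR(P)$. There $\sigma$ and $\tau$ are irreducible and have finite index. Hence $\Mor(\pi,\tau\sigma)$ has dimension one if the two restrictions are conjugate, and it is zero otherwise. The class of $\tau$ is determined by that of its restriction. Together with Step 1, this shows that each $\sigma\in\Irr_g$ occurs exactly once in (\ref{thetasum}). Call its partner $\bar\sigma$.

\emph{Step 4: dimensions.} By Lemma \ref{ext}, the solutions of the conjugate equations in $\caR(P)$ lie in $\Mor(\pi,\bar\sigma\sigma)$ and $\Mor(\pi,\sigma\bar\sigma)$. So $\bar\sigma$ is a conjugate of $\sigma$ as a defect. We can transport $\bar\sigma$ to any regular interval in which $\sigma$ is localized. The same solutions then compute both $d(\sigma)$ and the dimension of the restriction of $\sigma$ to that interval. The analogous statement holds for $\bar\sigma$. By (\ref{eta}) and (F2),
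\[
\mu=d(\theta)=\sum_{\sigma\in\Irr_g}d(\sigma)d(\bar\sigma)=\sum_{\sigma\in\Irr_g}d(\sigma)^2 .\qedhere
\]
\end{proof}

\subsection{Modularity}
\begin{lem}\label{modular}
Let $\rho\in\caC_e$ be irreducible, with $\epsilon(\sigma,\rho)\epsilon(\rho,\sigma)=1$ for all irreducible $\sigma\in\caC_e$. Then $\rho\cong\pi$.
\end{lem}
\begin{proof}
Use (\ref{thetasum}) with $g=e$ and $v=1$, and put $\psi_i:=n_i^*\xi\in M$. Since $\xi x=\theta(x)\xi$ for $x\in N$, Step 3 above shows that $\psi_i\in\Mor(\pi,\tau_i\sigma_i)$. By (\ref{xi}),
\begin{equation}\label{gen}
M=N\xi=\sum_iN\psi_i .
\end{equation}
We may suppose that $\rho$ is localized in a regular $K_0\Subset K$. Choose a unitary $V\in\Mor(\rho,\rho')$ with $\rho'$ localized in an interval $L_0>J$. Then $V$ commutes with $N$.

As $I<K_0<J$, we have $\epsilon(\rho,\tau_i)=1$ and $\epsilon(\sigma_i,\rho)=1$. The hypothesis gives $\epsilon(\rho,\sigma_i)=1$, and (\ref{h2}) gives $\epsilon(\rho,\tau_i\sigma_i)=1$. Now (\ref{n1}) with $T=\psi_i$ reads $\rho(\psi_i)=\psi_i$. Also $\rho'(\psi_i)=\psi_i$, because $\psi_i\in\caR(P)$ for an interval $P<L_0$. Hence $V$ commutes with every $\psi_i$. By (\ref{gen}),
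\[
V\in M'=\caR(E')\cong\caR(K)\vn\caR(L).
\]
For $x\in\caA_K$ we have $V\rho(x)=xV$ and $\rho(x)\in\caR(K)$. Slicing $V$ with a suitable normal functional on $\caR(L)$ gives a non-zero $T\in\caR(K)$ with $T\rho(x)=xT$ for $x\in\caA_K$. This relation also holds on $\caA_{K'}$, where $\rho$ is the identity. So $0\ne T\in\Mor(\rho,\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, parts 1 and 2]
Lemma \ref{index}, Lemma \ref{atomic} and Proposition \ref{decomp} give the statement on $\mu$ and part 1. A product of objects with conjugates has a conjugate, and hence a finite dimensional endomorphism algebra \cite{LRo}. So $\caC_G$ is closed under tensor products. By Lemma \ref{normal} and part 1, it is a unitary fusion category with $\caC_g\neq0$ for all $g$. Lemma \ref{braid} states the axioms of a $G$-crossed braiding. The category $\caC_e$ is modular by Lemma \ref{modular} and (F6), and the obstruction vanishes by (F7).
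\end{proof}

\section{Fractionalization}\label{sec:frac}
\subsection{Proof of Theorem \ref{thmA}}
Here only Assumption \ref{a1} is used. Let $v$ be a $g$-twist normalizing $\caR(E)$, and choose regular intervals $K_0\subset K$ and $L_0>J$. For $\rho\in\caD_e$ localized in $K_0$, choose a unitary $V_\rho\in\Mor(\rho,\rho')$ with $\rho'$ localized in $L_0$. We claim that
\begin{equation}\label{vV}
vV_\rho v^*\in\Mor(\Theta(g)(\rho),\rho').
\end{equation}
We check this on $\caA_E$, $\caA_K$ and $\caA_L$. On $\caA_E$ all the representations involved are the identity, and $vV_\rho v^*\in v\caR(E)'v^*=\caR(E)'$. For $x\in\caA_K$ we have $V_\rho\rho(x)=xV_\rho$ with $\rho(x)\in\caR(K)$. Applying $\Ad v$ gives
\[
vV_\rho v^*\,\beta_g\rho(x)=\beta_g(x)\,vV_\rho v^* ,
\]
which is the required relation at $\beta_g(x)$. For $x\in\caA_L$ we have $V_\rho x=\rho'(x)V_\rho$, and $v$ commutes with $x$ and with $\rho'(x)\in\caR(L)$. This proves (\ref{vV}). Hence
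\[
W_\rho:=vV_\rho^*v^*V_\rho\in\Mor(\rho,\Theta(g)(\rho)).
\]

Let $\sigma$ also be localized in $K_0$, and let $T\in\Mor(\rho,\sigma)\subset\caR(K_0)$. The operator $T':=V_\sigma TV_\rho^*\in\caR(L_0)$ commutes with $v$. So
\[
W_\sigma T=vV_\sigma^*T'v^*V_\rho=vTV_\rho^*v^*V_\rho=\beta_g(T)W_\rho .
\]
In particular $W_\rho$ does not depend on $V_\rho$. For general $\rho\in\caD_e$, put $W_\rho:=\beta_g(u)^*W_{\rho_0}u$, where $u\in\Mor(\rho,\rho_0)$ is unitary and $\rho_0$ is localized in $K_0$. This gives a natural family on $\caD_e$.

Both $W_{\rho\sigma}$ and $W_\rho\rho(W_\sigma)$ are natural in $\rho$ and $\sigma$, so it is enough to compare them on convenient representatives. Choose regular intervals $K_1<K_2$ in $K_0$ and $L_2<L_1$ in $L_0$. Let $\rho,\sigma,\sigma',\rho'$ be localized in $K_1,K_2,L_2,L_1$ respectively. Then $V_\sigma\in\caR(P)$ for an interval $P>K_1$. So $\rho(V_\sigma)=V_\sigma$, and we may take $V_{\rho\sigma}=V_\rho V_\sigma$. Moreover $W_\rho\in\caR(K_1)$ commutes with $V_\sigma$ and with $W_\sigma\in\caR(K_2)$. Therefore
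\[
W_{\rho\sigma}=vV_\sigma^*v^*\,W_\rho\,V_\sigma=W_\sigma W_\rho=W_\rho\,\rho(W_\sigma).
\]
Thus $W$ is a trivialization.

Finally, let trivializations $W^{(g)}$ be given for all $g$. The families $W^{(gh)}$ and $\beta_g(W^{(h)})W^{(g)}$ both trivialize $\Theta(gh)$. So (\ref{omega}) defines unitaries $\omega_\rho\in\Mor(\rho,\rho)$, natural in $\rho\in\caD_e$, with $\omega_{\rho\sigma}=\omega_\rho\rho(\omega_\sigma)$. For non-zero $T\in\Mor(\rho_a\rho_b,\rho_c)$ we obtain
\[
\omega^{(c)}T=T\omega_{\rho_a\rho_b}=\omega^{(a)}\omega^{(b)}T.
\]
This proves Theorem \ref{thmA}.\qed

\subsection{The subgroup $H$}
From here on Assumptions \ref{a1}--\ref{a4} are again in force. The next lemma is a categorical statement which also follows from \cite{ENO}. We give a direct proof.

\begin{lem}\label{inv}
If $\Theta(g)$ has a trivialization $W$ on $\caC_e$, then $\caC_g$ contains an object of dimension one.
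\end{lem}
\begin{proof}
In this proof $a,b,c$ denote objects of $\caC_e$. For $\sigma\in\caC_g$ put
\[
m(a,\sigma):=W_a^*\,\epsilon(\sigma,a)\,\epsilon(a,\sigma)\in\Mor(a\sigma,a\sigma),\qquad f_\sigma(a):=\Tr m(a,\sigma),
\]
where $\Tr$ is the categorical trace. By naturality, $f_\sigma(a)$ is additive in both variables. From (\ref{h1}), (\ref{h2}) and $W_{ab}=W_a\,a(W_b)$ we get
\begin{align}
m(ab,\sigma)&=a\big(W_b^*\epsilon(\sigma,b)\big)\;m(a,\sigma)\;a\big(\epsilon(b,\sigma)\big),\label{m1}\\
m(a,\sigma b)&=W_a^*\epsilon(\sigma,a)\;\sigma\big(\epsilon(b,a)\epsilon(a,b)\big)\;\epsilon(a,\sigma).\label{m2}
\end{align}
Let $\sigma,a,b$ be irreducible. The partial trace of $m(a,\sigma)$ over $a$ is the scalar $f_\sigma(a)/d(\sigma)$. Taking the partial trace of (\ref{m1}) over $a$ and then over $b$ shows that $f_\sigma/d(\sigma)$ is a character of the fusion ring. By (F6), there is a unique label $\ell=\ell(\sigma)\in\Irr_e$ such that $f_\sigma(a)=d(\sigma)S_{a\ell}/d(\ell)$ for all $a$.

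The partial trace of (\ref{m2}) over $b$ is $m(a,\sigma)S_{ab}/d(a)$. Hence
\[
f_{\sigma b}(a)=\frac{d(\sigma)}{d(\ell)}\,\frac{S_{a\ell}S_{ab}}{d(a)}=\frac{d(\sigma)}{d(\ell)}\sum_{c\in\Irr_e}N_{\ell b}^c\,S_{ac},
\]
where $N_{\ell b}^c$ are the fusion multiplicities. On the other hand, $f_{\sigma b}$ is the sum of $f_\tau$ over the irreducible summands $\tau$ of $\sigma b$. The columns of $S$ are linearly independent. So the labels of the irreducible summands of $\sigma b$ are exactly the irreducible summands of $\ell(\sigma)b$.

By part 1 of Theorem \ref{thmB}, an irreducible $\sigma\in\caC_g$ exists. Taking $b$ conjugate to $\ell(\sigma)$, we find an irreducible $\tau\in\caC_g$ with label $\pi$. Every summand of $\tau b$ then has label $b$. If $b$ is a summand of $\bar\tau\tau$, then $\tau$ is a summand of $\tau b$, so $b\cong\pi$. Since $\pi$ occurs once in $\bar\tau\tau$, we conclude that $d(\tau)=1$.
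\end{proof}

A defect $\sigma\in\caC_g$ of dimension one is an automorphism of $\caR(P)$ for each regular $P$ in which it is localized. It is therefore an automorphism of $\caB$. So for $\rho\in\caD_e$,
\[
W_\rho(\sigma):=\epsilon(\sigma,\rho)\epsilon(\rho,\sigma)\in\Mor\big(\rho\sigma,\Theta(g)(\rho)\sigma\big)=\Mor\big(\rho,\Theta(g)(\rho)\big).
\]
This is the usual way to read off the symmetry action by braiding with a defect, compare \cite{BBCW} and \cite[section 3]{GO}.

\begin{lem}\label{W}
$W(\sigma)$ is a trivialization of $\Theta(g)$ which depends only on the class of $\sigma$. If $\tau\in\caC_h$ also has dimension one, then
$W_\rho(\sigma\tau)=\beta_g(W_\rho(\tau))\,W_\rho(\sigma)$.
\end{lem}
\begin{proof}
Naturality in $\rho$ follows from (\ref{n1}) and (\ref{n2}). For a unitary $u\in\Mor(\sigma,\sigma_1)$, the same relations give
\[
W_\rho(\sigma_1)\rho(u)=\Theta(g)(\rho)(u)\,W_\rho(\sigma)=W_\rho(\sigma)\rho(u),
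\]
so $W(\sigma_1)=W(\sigma)$. By (\ref{h1}), (\ref{h2}) and (\ref{n1}),
\begin{align*}
W_{\rho\rho_1}(\sigma)&=\Theta(g)(\rho)\big(\epsilon(\sigma,\rho_1)\big)\,W_\rho(\sigma)\,\rho\big(\epsilon(\rho_1,\sigma)\big)=W_\rho(\sigma)\,\rho\big(W_{\rho_1}(\sigma)\big),\\
W_\rho(\sigma\tau)&=\epsilon\big(\sigma,\Theta(h)(\rho)\big)\,\sigma\big(W_\rho(\tau)\big)\,\epsilon(\rho,\sigma)=\beta_g\big(W_\rho(\tau)\big)\,W_\rho(\sigma).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thmB}, parts 3 and 4}
Theorem \ref{thmA} gives (a)$\Rightarrow$(b), and Lemma \ref{inv} gives (b)$\Rightarrow$(c). Suppose that (c) holds. Take regular intervals $I<J$ and equivalent $g$-defects $\sigma,\sigma_1$ of dimension one, localized in $I$ and $J$ respectively. As in Lemma \ref{atomic}, a unitary $v\in\Mor(\sigma_1,\sigma)$ is a $g$-twist. Both $\sigma$ and $\sigma_1$ map $\caR(I)$ onto itself and $\caR(J)$ onto itself. Hence so does $\Ad v=\sigma\sigma_1^{-1}$, which gives (a).

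The classes of defects of dimension one form a group $\Gamma$, invariant under $\Theta$. The degree is a homomorphism $\Gamma\to G$ with image $H$ and kernel $\bbA$. Since $\Theta(k)$ conjugates degrees by $k$, the subgroup $H$ is normal. This proves part 3.

The kernel $\bbA$ is central in $\Gamma$, because $\epsilon(\rho,\sigma)\in\Mor(\rho\sigma,\sigma\rho)$ for $\rho\in\caC_e$. Choose $\sigma_g\in\caC_g$ of dimension one for each $g\in H$. Then
\begin{equation}\label{w}
\sigma_{gh}\cong\rho_{w(g,h)}\,\sigma_g\sigma_h
\end{equation}
defines $w\in Z^2(H,\bbA)$. Put $W^{(g)}:=W(\sigma_g)$. Lemma \ref{W} gives
\[
W^{(gh)}_\rho=\beta_g\big(W_\rho^{(h)}\big)\,W_\rho^{(g)}\,W_\rho(\rho_{w(g,h)}).
\]
Inserting this into (\ref{omega}) proves part 4.\qed

\section{A sufficient condition for Assumption \ref{a4}}\label{sec:suf}
Ground states in one gapped phase are related by quasi-local automorphisms \cite{BMNS}. These preserve Assumption \ref{a1} and the anyon category \cite[Proposition 1.3, Theorem 6.1]{MTC}, as well as Assumption \ref{a3} \cite{NO}. They obey Lieb--Robinson bounds, and in particular
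\begin{equation}\label{LR}
\|[\alpha(x),y]\|\le C\|x\|\|y\|\sum_{p\in X,\,q\in Y}(1+|p-q|)^{-5},\qquad x\in\caA_X,\ y\in\caA_Y,
\end{equation}
for finite $X,Y$. We show that they also preserve Assumption \ref{a4}. The automorphism need not commute with the symmetry.

\begin{lem}\label{stable}
Let $\alpha\in\Aut\caA$ satisfy (\ref{LR}). Suppose that $\omega$ satisfies Assumptions \ref{a1}--\ref{a4} and that $\omega\alpha$ satisfies Assumptions \ref{a1}--\ref{a3}. Then $\omega\alpha$ satisfies Assumption \ref{a4}.
\end{lem}
\begin{proof}
The algebras of $\omega\alpha$ are $\caR^\alpha(X):=\alpha(\caA_X)''$. Choose double arcs $E\le E_1\le E_2$, each in the interior of the next, with $E$ regular for $\omega\alpha$ and $E_1$ regular for $\omega$. Put
\[
X_n:=\vartheta^{-1}(E_1)\cup[-n,n]^2,\qquad Y_n:=\vartheta^{-1}(E_2)\cup[-n,n]^2 .
\]
Let $\mathfrak N$, $\mathfrak M$ and $\mathfrak N^\alpha$ be the norm closures of $\bigcup_n\caR(X_n)$, $\bigcup_n\caR(X_n^c)'$ and $\bigcup_n\caR^\alpha(Y_n)$ respectively. All three contain $\caA$.

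The expectation $\caR(X_n^c)'\to\caR(X_n)$ is that of $E_1$ tensored with the identity of a matrix algebra. So these expectations are compatible and have index $\mu$. They define an expectation $\caE_\infty:\mathfrak M\to\mathfrak N$ with $\caE_\infty(z)\ge\mu^{-1}z$ for $z\ge0$. We claim that
\begin{equation}\label{incl}
\caR^\alpha(E)\subset\mathfrak N\subset\mathfrak N^\alpha,\qquad\caR^\alpha(E')'\subset\mathfrak M .
\end{equation}
If $\vartheta(p)$ and $\vartheta(q)$ range over disjoint closed sets, then $|p-q|\ge c(|p-o|+|q-o|)$ for some $c>0$. So the sum in (\ref{LR}) over all such $p,q$ converges. Hence there are $\delta_n\to0$ with
\[
\|[\alpha(x),y]\|\le\delta_n\|x\|\|y\|,\qquad x\in\caA_E,\ y\in\caA_{X_n^c}.
\]
Now average over the unitary groups of increasing finite regions. Averaging in $y$ shows that the unit ball of $\alpha(\caA_E)$ is within $\delta_n$ of that of $\caA_{X_n}$. This passes to weak closures by Kaplansky's theorem, and gives $\caR^\alpha(E)\subset\mathfrak N$. In the same way $\caR(E_1)\subset\mathfrak N^\alpha$, and so $\mathfrak N\subset\mathfrak N^\alpha$.

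Averaging in $x$ shows that the unit ball of $\caA_{X_n^c}$ is within $\delta_n$ of $\alpha(\caA_{E'})$. So $z\in\caR^\alpha(E')'$ satisfies $\|[z,y]\|\le2\delta_n\|z\|\|y\|$ for $y\in\caA_{X_n^c}$. A weak limit point of averages of $z$ then lies in $\caR(X_n^c)'$, within $2\delta_n\|z\|$ of $z$. This proves (\ref{incl}).

Let $z\in\caR^\alpha(E')'$ and $z_1:=\caE_\infty(z)$. Since $\alpha(\caA_{E'})\subset\caA\subset\mathfrak N$, we have $z_1\in\caR^\alpha(E')'$. By (\ref{incl}), $z_1$ is a norm limit of elements of $\caR^\alpha(Y_n)$. Averaging over the unitaries of the matrix algebra $\alpha(\caA_{Y_n\setminus\vartheta^{-1}(E_2)})$ fixes $z_1$ and maps $\caR^\alpha(Y_n)$ into $\caR^\alpha(E_2)$. Thus $z_1\in\caR^\alpha(E_2)$, and (\ref{cap}) for $\omega\alpha$ gives $z_1\in\caR^\alpha(E)$.

So $\caE_\infty$ restricts to an expectation of $\caR^\alpha(E')'$ onto $\caR^\alpha(E)$ with the bound $\mu^{-1}$. By (F1), this inclusion has index at most $\mu$.
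\end{proof}

\section{Examples}\label{sec:exam}
\subsection{The toric code phase}
Our proofs apply without change to spins on the edges of $\bbZ^2$, once $o$ is chosen in general position. The toric code ground state satisfies Assumptions \ref{a1}--\ref{a3} by \cite{Na1,Na2}. It has index $4$ for two distant lattice cones \cite{Na3}, which gives Assumption \ref{a4} through (\ref{mono}). Adding spins in a pure product state changes none of this. By section \ref{sec:suf}, Theorem \ref{thmB} applies to every gapped ground state obtained from such a state by a quasi-local automorphism, with any on-site symmetry that it has.

The anyons form the group $\bbA=\bbZ_2^2$, generated by $\mathsf e=(1,0)$ and $\mathsf m=(0,1)$. By \cite{Na1}, there are unitaries $t(x,y)\in\Mor(\rho_x\rho_y,\rho_{x+y})$ which are associative and satisfy
\[
t(y,x)\,\epsilon(\rho_x,\rho_y)=R(x,y)\,t(x,y),\qquad R(x,y)=(-1)^{x_1y_2}.
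\]
The following constraint was predicted in \cite{CBVF,BBCW}. The cocycle computation in its proof is theirs, and Theorem \ref{thmB} supplies the defects that it needs.

\begin{cor}
Let $\omega$ satisfy Assumptions \ref{a1}--\ref{a4} and have the anyon category of the toric code. Suppose that $G$ fixes every anyon type. Then $H=G$. For any choice of trivializations, write $\omega^{(\mathsf e)}=(-1)^p$ and $\omega^{(\mathsf m)}=(-1)^q$ with $p,q\in Z^2(G,\bbZ_2)$. Then $(-1)^{p\cup q}$ is trivial in $H^4(G,U(1))$.
\end{cor}
\begin{proof}
Choose unitaries $W_x\in\Mor(\rho_x,\Theta(g)(\rho_x))$ and define phases $f$ by
\[
\beta_g(t(x,y))\,W_x\rho_x(W_y)=f(x,y)\,W_{x+y}\,t(x,y).
\]
Then $f$ is a $2$-cocycle on $\bbA$, and it is symmetric by (\ref{cov}). So it is a coboundary, and rescaling the $W_x$ gives a trivialization. Hence $H=G$.

Two trivializations differ by a character of $\bbA$, so the classes of $p$ and $q$ do not depend on the choice. We use the trivializations of part 4, for which $w=(q,p)$.

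Since $w=-w$, (\ref{w}) gives unitaries $u(g,h)\in\Mor(\sigma_g\sigma_h,\rho_{w(g,h)}\sigma_{gh})$. Represent the elements $(x,g)$ of $\Gamma$ by $\rho_x\sigma_g$. Define a unitary morphism
\[
\rho_x\sigma_g\,\rho_y\sigma_h\longrightarrow\rho_{x+y+w(g,h)}\,\sigma_{gh}
\]
by moving $\rho_y$ to the left with $\epsilon(\rho_y,\sigma_g)^*$, applying $u(g,h)$, and fusing the anyons with $t$. The two ways of multiplying $(x,g),(y,h),(z,k)$ differ by a phase, and these phases form a $3$-cocycle on $\Gamma$.

By (\ref{n1})--(\ref{h2}), both products can be rewritten so that $\rho_y$ and $\rho_z$ are first moved to the left of all the $\sigma$'s. For the left bracketing this leaves one extra braiding $\epsilon(\rho_z,\rho_{w(g,h)})$. Since $t$ is associative, the rest of the comparison does not involve $x,y,z$. So the $3$-cocycle has the form $R(z,w(g,h))\,\nu(g,h,k)$. Its cocycle identity at $(0,g),(0,h),(0,k),(0,l)$ reads
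\[
(\delta\nu)(g,h,k,l)=R(w(k,l),w(g,h))=(-1)^{p(g,h)q(k,l)}.\qedhere
\]
\end{proof}

For instance, let $G=\bbZ_2\times\bbZ_2$, so that $H^*(G,\bbZ_2)=\bbZ_2[\lambda_1,\lambda_2]$. Consider the pattern
\[
\omega^{(\mathsf e)}=(-1)^{\lambda_1^2},\qquad\omega^{(\mathsf m)}=(-1)^{\lambda_1\lambda_2},\qquad\omega^{(\mathsf e+\mathsf m)}=\omega^{(\mathsf e)}\omega^{(\mathsf m)}.
\]
It satisfies both conclusions of \cite[Theorem 1.11]{GO}. A mod $2$ class which becomes trivial with $U(1)$ coefficients has zero integral Bockstein, and hence zero $\mathrm{Sq}^1$. But $\mathrm{Sq}^1(\lambda_1^3\lambda_2)=\lambda_1^4\lambda_2+\lambda_1^3\lambda_2^2\ne0$. So no on-site symmetry realizes this pattern in the toric code phase.

\subsection{Permuted anyons}
Take two copies of the toric code, and let $G=\bbZ_2$ exchange the layers. Assumptions \ref{a1}--\ref{a4} hold with $\mu=16$. The generator $g$ sends the anyon $(a,b)$ to $(b,a)$. By Theorem \ref{thmA} it is not localizable, so the hypothesis of \cite{GO} fails. Theorem \ref{thmB} still gives $g$-defects with $\sum d(\sigma)^2=16$, and none of them has dimension one.

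\subsection{The split property is needed}
Let $d=2$, $G=\bbZ_2$ and $U_g=\sigma_z$ for the generator $g$. For $n\ge1$, put the sites $(0,n)$ and $(0,-n)$ in the state $(|00\rangle+|11\rangle)/\sqrt2$. Put all other sites in the state $|0\rangle$. This is an invariant product of pure states of finite systems. By the commutation theorem for infinite tensor products, $\caR(X^c)'=\caR(X)$ for all $X$. Each cone contains infinitely many unpaired sites. So Assumptions \ref{a1}, \ref{a2} and \ref{a4} hold, with index $1$.

The operators $x_k:=k^{-1}\sum_{n=1}^k\sigma_x^{(0,n)}\sigma_x^{(0,-n)}$ converge strongly to $1$ on $\caH$. Suppose that $\rho$ is a $g$-defect. A small interval close to $2\pi$ gives $\rho(x_k)\to1$. A small interval around the angle $\pi$ gives $\rho(x_k)\to-1$. So there is no $g$-defect.

\appendix
\section{Facts on subfactors and tensor categories}\label{appA}
In (F1)--(F3), factors are infinite with separable predual, and homomorphisms are unital and normal. We write $(\gamma,\eta)$ for the space of intertwiners from $\gamma$ to $\eta$ in the target factor. For these three facts see \cite{Ko,Lo,LRo,Po}.
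\begin{description}
\item[(F1)] An inclusion $N\subset M$ has finite index if and only if some conditional expectation $\caE:M\to N$ satisfies $\caE(x)\ge\lambda^{-1}x$ for some $\lambda<\infty$ and all $x\ge0$. Such an expectation is automatically normal. For an irreducible inclusion it is unique, and $[M:N]$ is the least such $\lambda$. Also $[M:N]=[N':M']$.

\item[(F2)] A homomorphism $\gamma:N\to M$ has a conjugate $\bar\gamma$ if and only if $\gamma(N)\subset M$ has finite index. The conjugate is unique up to unitary equivalence. The dimension $d(\gamma)=d(\bar\gamma)$ is the square root of the minimal index. It is additive under direct sums, and multiplicative under composition and tensor products. If $d(\gamma)<\infty$, then $(\gamma,\gamma)$ is finite dimensional and Frobenius reciprocity holds: $\dim(\bar\gamma\zeta,\eta)=\dim(\zeta,\gamma\eta)$.

\item[(F3)] Let $\iota:N\to M$ be an irreducible inclusion of index $\mu<\infty$. There are isometries $r\in(\id_N,\bar\iota\iota)$ and $s\in(\id_M,\iota\bar\iota)$ with $s^*r=r^*\bar\iota(s)=\mu^{-1/2}$, and $\caE=r^*\bar\iota(\cdot)r$. These conjugate equations characterize $\bar\iota$. For $\xi:=\mu^{1/2}s$ and $m\in M$ they give $\xi^*\xi=\mu$, $\caE(\xi)=r$ and
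\begin{equation}\label{xi}
\xi m=\bar\iota(m)\xi,\qquad\caE(\xi m\xi^*)=\bar\iota(m),\qquad m=\caE(m\xi^*)\xi .
\end{equation}

\item[(F4)] Two normal representations of a factor on separable Hilbert spaces are unitarily equivalent if both have infinite commutant.

\item[(F5)] The range of a normal conditional expectation defined on a type I factor is a direct sum of type I factors \cite{To}.

\item[(F6)] In a braided unitary fusion category, $S_{ab}:=\Tr(\epsilon(b,a)\epsilon(a,b))$ is symmetric, and each $a\mapsto S_{ab}/d(b)$ is a character of the fusion ring. The matrix $S$ is invertible, that is, the category is modular, if and only if the unit is the only irreducible object having trivial monodromy with all objects \cite{Re}. In that case these characters are distinct and there are no others.

\item[(F7)] An action of $G$ on a modular category by braided autoequivalences determines a class in $H^4(G,U(1))$. This class vanishes if and only if the action comes from a faithfully graded $G$-crossed braided extension \cite{ENO,CGPW}.
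\end{description}

The following extension property is in the spirit of \cite{LRe}.
\begin{lem}\label{conj}
Let $N\subset M$ and $\tilde N\subset\tilde M$ be irreducible inclusions with the same finite index $\mu$. Suppose that $N\subset\tilde N$, $M\subset\tilde M$ and $\tilde\caE|_M=\caE$. With $\xi\in M$ as in (F3), the map $\gamma(m):=\tilde\caE(\xi m\xi^*)$, $m\in\tilde M$, extends $\bar\iota$ and is a conjugate of the inclusion $\tilde N\to\tilde M$.
\end{lem}
\begin{proof}
By (\ref{xi}), $\gamma$ extends $\bar\iota$. Let $f$ be the Jones projection of $\tilde\caE$. Since $\tilde\caE(\xi\xi^*)=1$, the operator $\xi^*f\xi$ is a projection. The dual expectation is faithful and maps it to $\mu^{-1}\xi^*\xi=1$. So $\xi^*f\xi=1$, which gives $m=\tilde\caE(m\xi^*)\xi$ for all $m\in\tilde M$.

In particular $\xi m=\gamma(m)\xi$. Hence
\[
\gamma(m)\gamma(m')=\tilde\caE\big(\gamma(m)\xi m'\xi^*\big)=\gamma(mm'),
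\]
and $\gamma$ is a normal unital $*$-homomorphism. For $n\in\tilde N$ we get $\gamma(n)r=\tilde\caE(\gamma(n)\xi)=\tilde\caE(\xi n)=rn$. So the same $r$ and $s$ solve the conjugate equations for $\gamma$.
\end{proof}

\section{Regular arcs}\label{appB}
We recall the two arguments from \cite{AHD} that are used above.

Approximate Haag duality in the form of \cite{MTC} implies that each $x\in\caR(\Lambda^c)'$ is a norm limit of operators $x_n\in\caR(\Delta_n)$, where the $\Delta_n$ are translates of $\Lambda_{\delta/2}$. Only finitely many sites of $\Delta_n$ lie outside $\Lambda_\delta$. Averaging over the unitaries on these sites fixes $x$ and moves $x_n$ into $\caR(\Lambda_\delta)$. This gives Assumption \ref{a1}.

Next put $P_\delta:=\caR(\Lambda_\delta)$ and $P_\delta^+:=\bigcap_{\delta'>\delta}P_{\delta'}$. Assumption \ref{a1} gives $P_\delta\subset\caR(\Lambda_\delta^c)'\subset P_\delta^+$. Let $(\phi_n)$ be a dense sequence of normal functionals on $\caB(\caH)$. The functions $\delta\mapsto\|\phi_n|_{P_\delta}\|$ are monotone, so they are all continuous outside a countable set. At a common point of continuity, every normal functional has the same norm on $P_\delta$ as on $P_\delta^+$. By the Hahn--Banach theorem, $P_\delta=P_\delta^+$ there.

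\end{document}
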